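# Separation without reduction: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Hoffelner's theorem that one can force over $L$ the $\mathbf\Sigma^1_3$-separation property together with a pair of lightface $\Pi^1_3$ sets that no pair of $\mathbf\Pi^1_3$ sets reduces. The forcing is a finite support iteration of a variant of Hechler forcing, applied directly to $L$. It needs no Suslin trees, no Cohen subsets of $\omega_1$ and no localization. A short further argument gives the same result at each higher level, again over $L$.

## 1. Introduction

A set $C$ *separates* $A_0$ from $A_1$ if $A_0\subseteq C$ and $C\cap A_1=\emptyset$. A pair $(C_0,C_1)$ *reduces* $(B_0,B_1)$ if $C_b\subseteq B_b$ for $b<2$, $C_0\cap C_1=\emptyset$, and $C_0\cup C_1=B_0\cup B_1$.

**Theorem.** *For every $n<\omega$ there is in $L$ a ccc forcing of size $\aleph_1$ which forces the following.*

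1. *Any two disjoint $\mathbf\Sigma^1_{n+3}$ sets are separated by a $\mathbf\Delta^1_{n+3}$ set.*
2. *Some pair of lightface $\Pi^1_{n+3}$ sets is not reduced by any pair of $\mathbf\Pi^1_{n+3}$ sets.*

### Previous results

Sami and Harrington obtained $\Pi^1_3$-separation without $\Sigma^1_3$-reduction; see the introduction of [6]. The results on the other side of the hierarchy are due to Hoffelner.

- In [5] he forced $\mathbf\Sigma^1_3$-separation over $L$.
- The main theorem of [6] gives (1) and (2) for $n=0$ in an extension of $L$. That paper also states that (1) and (2) hold in some model for $n\ge1$, provided the inner model $M_n$ with $n$ Woodin cardinals exists.
- A second route appears in [7]. There he proves that a $\mathbf\Delta^1_k$ wellorder of the reals precludes $\mathbf\Pi^1_k$-reduction, and forces over $M_n$ both $\mathbf\Sigma^1_{n+3}$-separation and a $\Delta^1_{n+3}$ wellorder.
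- In [8] he forces over $L$ that $\Sigma^1_k(a)$-separation holds for all $k\ge3$ and all reals $a$ simultaneously.

The constructions in [6, 7, 8] share one coding apparatus. It consists of a definable independent sequence of Suslin trees, generic branches through them, Cohen subsets of $\omega_1$ that select coding areas, localization in the style of David [2], and almost disjoint coding.

### What is new

The main simplification is to replace that whole apparatus by one $\sigma$-centered poset $\mathbb D(z)$, which depends only on the real $z$ being coded. A $\Delta$-system argument shows that nothing is coded by accident (Lemma 2). There is no preparatory extension. There are also no coding areas, so the arguments that move them apart before taking products disappear.

The rest of the proof shrinks as well. The hierarchy of $\alpha$-allowable forcings is replaced by a single hypothesis, stability of a rule, which gives closure under products in a few lines (Lemma 3). Reduction is defeated with one real and two cases, without building a wellorder.

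Sections 2–4 prove the case $n=0$. Section 5 treats $n\ge1$, and so proves the second theorem of [6] without its large cardinal hypothesis. We do not reprove the lightface or simultaneous statements of [8].

### Ideas taken from elsewhere

The strategy for separation is Hoffelner's [5, 6, 8]: force two sets to meet if possible, and otherwise restrict all future coding, using products to show that what is possible does not change. The two devices of Section 5, withholding a new real from coding and reading truth in terms of possibility, appear in [8].

The poset $\mathbb D(z)$ is a restricted Hechler forcing [4]. Coding by the behaviour of a real on a constructible family goes back to Jensen and Solovay [10] and Harrington [3]. The set in Lemma 1 is a strong Luzin set; compare [12].

No result of these papers is used in the proof. We use only textbook facts about $L$, Shoenfield absoluteness, products and finite support iterations [1, 9].

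*Conventions.* Reals are elements of $2^\omega$; a $\Delta^1_1$ bijection transfers the theorem to $\omega^\omega$. The zero real is $\mathbf 0$. Statements about generic extensions abbreviate statements about forcing in the usual way.

## 2. The coding

Let $T=2^{<\omega}$, and give $\omega^T$ the product topology.

**Lemma 1.** *In $L$ there is an uncountable set $X\subseteq\omega^T$ with the following properties.*

*(a) One parameter-free $\Sigma^1_2$ formula defines $X$ in $L$ and in all its ccc extensions.*

*(b) In $L$, for each $l\ge1$, every uncountable family of pairwise disjoint injective $l$-tuples from $X$ is dense in some nonempty open subset of $(\omega^T)^l$.*

*Proof.* Work in $L$. Let $E$ be the set of $\gamma<\omega_1$ such that $L_\gamma$ satisfies $\mathrm{ZFC}^-$ and "every set is countable". It is unbounded, since it contains every $\gamma<\omega_1$ with $L_\gamma\prec L_{\omega_1}$. For $\gamma\in E$ let $c_\gamma$ be the $<_L$-least element of $\omega^T$ that is Cohen generic over $L_\gamma$. Put $X=\{c_\gamma:\gamma\in E\}$.

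If $\gamma<\delta$ are in $E$, then $L_\gamma$ is countable in $L_\delta$. So $c_\gamma\in L_\delta$, and its definition is absolute to $L_\delta$. In particular the $c_\gamma$ are distinct. Moreover, $c\in X$ if and only if some $L_\delta$ with $\delta\in E$ contains $c$ and satisfies "$c=c_\gamma$ for some $\gamma$". This is $\Sigma_1$ over the hereditarily countable sets, which gives (a).

For (b), any nowhere dense subset of $(\omega^T)^l$ lies in a closed nowhere dense set coded in some $L_\gamma$ with $\gamma\in E$. By the product theorem, any $l$ distinct $c_\delta$ with $\delta\ge\gamma$ are mutually generic over $L_\gamma$. So each injective tuple from $X$ in that set has an entry in the countable set $X\cap L_\gamma$. A pairwise disjoint family of such tuples is countable. ∎

Call a real $z$ **marked** if there is $d\in\omega^\omega$ such that, for every $c\in X$,
$$c(z{\restriction}k)\le d(k)\quad\text{for all but finitely many }k.$$
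By Lemma 1(a) this is a lightface $\Sigma^1_3$ property.

The poset $\mathbb D(z)$ has underlying set $D=\omega^{<\omega}\times[X]^{<\omega}$. We call $t$ the *stem* and $F$ the *side condition* of $(t,F)$. Put $(t',F')\le(t,F)$ if $t'\supseteq t$, $F'\supseteq F$, and
$$t'(k)\ge c(z{\restriction}k)\qquad\text{whenever }c\in F\text{ and }|t|\le k<|t'|.$$
Conditions with the same stem form a centered set, so $\mathbb D(z)$ is ccc. The union of the stems in a generic filter witnesses that $z$ is marked.

A **run** is a finite support iteration $P$, of countable length $\gamma$, whose iterands have the form $\mathbb D(\dot z_i)$. Here $\dot z_i$ is a nice $P_i$-name for a real, and we say that the run **plays** $z_i$ at step $i$.

All iterands have the same underlying set. So, passing to a dense subset, we take the conditions of $P$ to be the finite partial functions from $\gamma$ to $D$. Then $q\le p$ means that $\operatorname{dom}q\supseteq\operatorname{dom}p$ and, for each $i\in\operatorname{dom}p$,
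$$q{\restriction}i\Vdash q(i)\le p(i)\text{ in }\mathbb D(\dot z_i).$$
Runs are ccc and have size at most $\aleph_1$, so they preserve cardinals and CH.

**Lemma 2.** *In an extension of $L$ by a run, the marked reals are exactly the reals played.*

*Proof.* Played reals are marked. Suppose that some real $z$ is marked but not played. Its witness has only countably many finite modifications. So for one of them, say $d$, uncountably many $c\in X$ satisfy $c(z{\restriction}k)\le d(k)$ for *all* $k$.

Back in $L$, we obtain names $\dot z,\dot d$, an uncountable $Y\subseteq X$, and conditions $p_c$ for $c\in Y$, such that
$$p_c\Vdash\ \forall i\ (\dot z\ne\dot z_i)\ \text{ and }\ \forall k\ \big(c(\dot z{\restriction}k)\le\dot d(k)\big).\tag{$*$}$$
Enlarge all side conditions of $p_c$ to a single finite set $F_c$ containing $c$. After shrinking $Y$ we may assume:

- all $p_c$ have the same domain $u$ and the same stems (the run has countable length);
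- the sets $F_c$ have the same size and form a $\Delta$-system whose root $F$ is disjoint from $Y$.

List $F_c\setminus F$ as a tuple $\vec c$ with first entry $c$. By Lemma 1(b) these tuples are dense in a nonempty basic open set $O$. Choose $m$ so that membership in $O$ depends only on values at nodes of length less than $m$. Fix $c\in Y$ with $\vec c\in O$.

Since $u$ is finite, there are $q\le p_c$, $k\ge m$, $s\in2^k$ and $a\in\omega$ such that
$$q\Vdash\ \dot z{\restriction}k=s,\quad \dot d(k)=a,\quad\text{and}\quad \dot z_i{\restriction}k\ne s\ \text{ for all }i\in u.$$
Let $m'>k$ exceed the lengths of all stems of $q$. By density in $O$, there is $c'\in Y$ whose tuple agrees entry by entry with $\vec c$ at all nodes of length less than $m'$, with the single exception that $c'(s)=a+1$.

Add $F_{c'}$ to every side condition of $q$, obtaining $q'\le q$. We claim that $q'\le p_{c'}$. Let $i\in u$. As $\dot z_i$ is a $P_i$-name, $q{\restriction}i$ already forces that $\dot z_i$ does not pass through $s$. It therefore forces that corresponding members of $F_c$ and $F_{c'}$ agree at $\dot z_i{\restriction}j$ for all $j<m'$. So the inequalities required for $q'(i)\le p_{c'}(i)$ are exactly those given by $q(i)\le p_c(i)$. This proves the claim.

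By $(*)$ for $c'$, the condition $q'$ forces $a+1=c'(s)\le\dot d(k)=a$, a contradiction. ∎

## 3. Rules

A **model** is an extension of $L$ by a run. We use two facts about runs.

**(R1)** *Runs can be concatenated and split.* A run followed by a name for a run of fixed length is equivalent to a run. A tail of a run is a run over the intermediate model. These are standard facts about finite support iterations.

**(R2)** *A run of one model is a run of every larger model, with the same names and the same poset.* This follows by induction on its length, because whether $q(i)\le p(i)$ holds in $\mathbb D(z_i)$ depends only on finitely many bits of $z_i$.

We will need to take countable conjunctions of requirements. So by a **property** we mean an $\mathcal L_{\omega_1\omega}$ formula of set theory with parameters in $H(\omega_2)$. We write $M\models\varphi$ if $\varphi$ holds in $H(\omega_2)^M$.

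Runs belong to $H(\omega_2)$, and every element of $H(\omega_2)$ of the extension has a name there. Hence the usual recursive definition of forcing turns a property $\varphi$ into a property "$p\Vdash_P\varphi$", the same one for all models containing $\varphi$. The only additional clause is that $p$ forces a countable conjunction if and only if it forces each conjunct.

A **rule** is a property $R(z)$ of reals that always holds of $\mathbf 0$. An **$R$-run** is a run $P$ such that each $P_i$ forces $R(\dot z_i)$. Write $M\le_RN$ if $N$ is a generic extension of $M$ by an $R$-run of $M$.

This relation is reflexive, and it is transitive by (R1). For transitivity, note that a name for the second run can be made to denote an $R$-run of the given length under every generic: where it does not, let it play only $\mathbf 0$.

Let $V$ be a model containing $R$ and a property $\varphi$. Over $V$, we say:

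- $\varphi$ is **$R$-persistent** if $M\models\varphi(x)$ implies $N\models\varphi(x)$ whenever $V\le_RM\le_RN$ and $x$ is a tuple of reals of $M$;
- $\varphi$ is **$R$-absolute** if both $\varphi$ and $\neg\varphi$ are $R$-persistent;
- $R$ is **stable** if $R$ itself is $R$-absolute.

By Shoenfield's theorem, $\Sigma^1_3$ formulas are persistent for every rule.

**Lemma 3.** *Let $R$ be stable over $V$, let $V\le_RM$, and let $P,Q$ be $R$-runs of $M$. Then each of $P,Q$ forces that the other is an $R$-run.*

*Proof.* We prove this for the initial segments $P_i,Q_j$ by lexicographic induction on $(i,j)$. By (R2), only the rule needs checking.

Let $j'<j$, let $G\times H$ be $P_i\times Q_{j'}$-generic over $M$, and let $z\in M[H]$ be the real that $Q$ plays at step $j'$. Then $M[H]\models R(z)$. The induction hypothesis for $(i,j')$ gives $M[H]\le_RM[H][G]$. By stability, $R(z)$ holds in $M[H][G]=M[G][H]$. Thus $P_i$ forces that $Q_j$ is an $R$-run.

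The other half is symmetric, using the pairs $(i',j)$ with $i'<i$. ∎

Let $\Diamond_R\varphi(x)$ be the property "some condition of some $R$-run forces $\varphi(x)$".

**Lemma 4.** *Over $V$, let $R$ be stable and let $\varphi$ be $R$-persistent.*

*(a) $\Diamond_R\varphi$ is $R$-absolute over $V$.*

*(b) If $V\models\Diamond_R\varphi(x)$, then some $R$-run of $V$ forces $\varphi(x)$ outright.*

*Proof.* (a) Let $V\le_RM\le_RN$ and $x\in M$. If $\Diamond_R\varphi(x)$ holds in $N$, then it holds in $M$ by transitivity.

Conversely, let $q\in Q$ witness it in $M$, and let $H\ni q$ be $Q$-generic over $N$. Then $M[H]\models\varphi(x)$. Lemma 3 gives both $M[H]\le_RN[H]$ and $N\le_RN[H]$. The first yields $N[H]\models\varphi(x)$, and then the second yields $N\models\Diamond_R\varphi(x)$.

(b) Let $q\in Q$ be a witness, and take the finite support product of $\omega$ copies of $Q$. Performing the copies one after another presents it as an $R$-run, by repeated use of Lemma 3. By density, the generic filter on some copy contains $q$, so $\varphi(x)$ holds in the extension by that copy. By Lemma 3 the remaining copies form an $R$-run over that extension, so $\varphi(x)$ persists. ∎

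## 4. Proof of the theorem for $n=0$

Fix a recursive homeomorphism $(e,x,b)\mapsto\langle e,x,b\rangle$ from $2^\omega\times2^\omega\times2$ onto $2^\omega$. For fixed $e$, the reals $\langle e,x,b\rangle$ form **column** $e$.

### The construction

We define in $L$ a finite support iteration of length $\omega_1$ by concatenating $\omega_1$ runs, called *blocks*. Let $V_\alpha$ be the model reached before block $\alpha$, and let $W$ be the final extension. The forcing is ccc of size $\aleph_1$, and every real of $W$ lies in some $V_\alpha$.

There are three kinds of *task*: $\mathrm{Play}(z)$, $\mathrm{Sep}(\varphi_0,\varphi_1)$ and $\mathrm{Red}(\varphi_0,\varphi_1)$. Here $z$ is a real, and $\varphi_0,\varphi_1$ are $\Sigma^1_3$ formulas with real parameters and one free variable. By CH, the usual bookkeeping assigns to each stage $\alpha$ a task in $V_\alpha$, so that every task in $W$ occurs unboundedly often.

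At stage $\alpha$ we choose a column, and we may impose a rule $S_\alpha\in V_\alpha$ that restricts only this column. Let $R_\alpha$ be the conjunction of the rules imposed before stage $\alpha$. We maintain two conditions:

- block $\alpha$ is an $R_\alpha$-run of $V_\alpha$;
- $S_\alpha$, if imposed, is $R_\alpha$-absolute over $V_\alpha$.

If these hold below $\alpha$, then *$R_\alpha$ is stable over $V_\alpha$*. Indeed, suppose $V_\alpha\le_{R_\alpha}M\le_{R_\alpha}N$, and let $\beta<\alpha$. The rules only get stronger, so $V_\beta\le_{R_\beta}M\le_{R_\beta}N$. Hence $M$ and $N$ agree about $S_\beta$.

At stage $\alpha$, work in $V_\alpha$ and write $R=R_\alpha$. Choose a column $e$ that was not chosen before and contains neither $\mathbf 0$ nor any real played so far. Only countably many columns are excluded. Then carry out the task as follows.

**Play$(z)$.** If $R(z)$ holds, play $z$.

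**Sep$(\varphi_0,\varphi_1)$.** If $\Diamond_R\,\exists x\,(\varphi_0(x)\wedge\varphi_1(x))$ holds, use Lemma 4(b) to force $\exists x\,(\varphi_0(x)\wedge\varphi_1(x))$ by an $R$-run. Otherwise impose the rule
$$S_\alpha(z):\qquad\text{if }z=\langle e,x,b\rangle,\text{ then }\big(b=0\iff\Diamond_R\varphi_0(x)\big).$$
It is $R$-absolute by Lemma 4(a).

**Red$(\varphi_0,\varphi_1)$.** Impose the rule $S_\alpha(z)$: "$z$ is not in column $e$". It is absolute, so $R'=R\wedge S_\alpha$ is stable over $V_\alpha$. If $\Diamond_{R'}\varphi_b(e)$ holds for some $b<2$, choose such a $b$, force $\varphi_b(e)$ by an $R'$-run, and then play $\langle e,\mathbf 0,1-b\rangle$. This last step obeys $R$, which is all that block $\alpha$ must obey.

In every case, finish the block by playing $\mathbf 0$ until it has a nonzero countable length fixed in $L$. This is possible by the ccc. The construction is complete.

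### The verification

Two facts hold in $W$.

**(A)** *A $\Sigma^1_3$ statement with real parameters is true if and only if it holds in $V_\beta$ for all sufficiently large $\beta$.* This follows from Shoenfield's theorem, since any witness lies in some $V_\beta$.

**(B)** *The set $Z$ of all reals played is lightface $\Sigma^1_3$.* By (A) and Lemma 2, it is the set of marked reals.

**Separation holds.** Let $A_b=\{x:\varphi_b(x)\}$, for $b<2$, be disjoint $\mathbf\Sigma^1_3$ sets in $W$. Take a stage $\alpha$ with task $\mathrm{Sep}(\varphi_0,\varphi_1)$, and let $R$ and $e$ be as at that stage. We did not force a common point, since it would remain one in $W$. So
$$V_\alpha\models\neg\Diamond_R\,\exists x\,(\varphi_0(x)\wedge\varphi_1(x)),\tag{$**$}$$
and $S_\alpha$ was imposed.

By Lemma 4(a), $\Diamond_R\varphi_0(x)$ has the same truth value at all countable steps of the iteration, from $V_\alpha$ on, at which $x$ is present. Let $C$ be the set of $x$ for which this value is "true".

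Nothing in column $e$ is played before $S_\alpha$ takes effect, and no other rule restricts that column. So $S_\alpha$ and the Play tasks give
$$x\in C\iff\langle e,x,0\rangle\in Z,\qquad x\notin C\iff\langle e,x,1\rangle\in Z.$$
By (B), $C$ is $\Delta^1_3(e)$.

If $x\in A_0$, then $\varphi_0(x)$ holds in all late $V_\beta$. So does $\Diamond_R\varphi_0(x)$, witnessed by the empty run, and hence $x\in C$.

Suppose $x\in A_1\cap C$. Then some $V_\beta$ with $\beta\ge\alpha$ satisfies both $\varphi_1(x)$ and $\Diamond_R\varphi_0(x)$. By persistence, there is $N$ with $V_\alpha\le_RV_\beta\le_RN$ that satisfies $\varphi_0(x)\wedge\varphi_1(x)$. This contradicts $(**)$. So $C$ separates $A_0$ from $A_1$.

**Reduction fails.** By (B), the sets
$$B_b=\{e:\langle e,\mathbf 0,b\rangle\notin Z\}\qquad(b<2)$$
are lightface $\Pi^1_3$. Suppose that $\mathbf\Pi^1_3$ sets $C_b=\{e:\neg\varphi_b(e)\}$ reduce them. Take a stage $\alpha$ with task $\mathrm{Red}(\varphi_0,\varphi_1)$, and let $e$ and $R'$ be as at that stage.

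*Case 1: we forced $\varphi_b(e)$.* Then $e\notin C_b$. The only real ever played in column $e$ is $\langle e,\mathbf 0,1-b\rangle$. So $e\in B_b$, while $e\notin B_{1-b}$ and hence $e\notin C_{1-b}$. Thus $e$ lies in $B_0\cup B_1$ but not in $C_0\cup C_1$, a contradiction.

*Case 2: neither $\Diamond_{R'}\varphi_0(e)$ nor $\Diamond_{R'}\varphi_1(e)$ held.* Then block $\alpha$ played only $\mathbf 0$, so $V_\alpha\le_{R'}V_\beta$ for all $\beta\ge\alpha$. Hence no such $V_\beta$ satisfies $\varphi_0(e)$ or $\varphi_1(e)$. By (A), $e\in C_0\cap C_1$, a contradiction.

This proves the theorem for $n=0$. ∎

## 5. The higher levels

Fix $n\ge1$. Section 4 depended on the third level only through the persistence of $\Sigma^1_3$ formulas and facts (A) and (B). We now supply their analogues at level $n+3$.

### Moves and states

A **move** is a pair $(k,z)$, where $z$ is a real and $k\le n$ is the *level* of the move. A **state** is a model $M$ together with a countable set $K\in M$ of **banned** moves, where $(0,\mathbf 0)\notin K$. Moves are played as follows, with $\oplus$ denoting the recursive join.

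- To play $(0,z)$, force with $\mathbb D(z)$.
- To play $(k+1,z)$, force with $\mathbb D(\mathbf 0)$, let $y$ be the generic function reduced mod $2$, and ban $(k,z\oplus y)$.

The real $y$ is new, since any condition can be extended by a stem value of either parity. Hence:

**(†)** *A move that is present and not banned in some state is never banned later.*

A run is now given by a countable sequence of names for moves. It leads from a state to a state, with the bans accumulating. Its underlying poset is a run in the old sense. Properties are evaluated in $(H(\omega_2),\in,K)$, rules are properties of moves, and $(0,\mathbf 0)$ takes the role of $\mathbf 0$.

Facts (R1) and (R2) remain true. Forcing is still definable, since a name for the new set of bans is definable from $K$ and the run. A generic filter for a product of two runs produces the same state in whichever order the factors are performed. Section 3 used nothing else, so Lemmas 3 and 4 hold with states in place of models.

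Let $U_k$ be the rule "the move is not banned and has level at most $k$", and let $U=U_n$. By (†), each $U_k$ is stable over every state.

### Persistent substitutes for projective formulas

For each $\Sigma^1_{k+3}$ formula $\varphi$ with $k\le n$, define a property $\varphi^+$ by recursion on $k$. If $k=0$, let $\varphi^+=\varphi$. Otherwise write $\varphi=\exists y\,\neg\psi$ with $\psi$ in $\Sigma^1_{k+2}$, and let
$$\varphi^+=\exists y\,\neg\Diamond_U\psi^+.$$

**Lemma 5.** *Let $\varphi$ be $\Sigma^1_{k+3}$, with $k\le n$. Over every state:*

*(a) $\varphi^+$ is $U$-persistent;*

*(b) the truth of $\varphi^+$ does not depend on which moves of level $\ge k$ are banned;*

*(c) $\Diamond_U\varphi^+$ is equivalent to $\Diamond_{U_k}\varphi^+$.*

*Proof.* First, (b) implies (c). Every $U_k$-run is a $U$-run. Conversely, given a $U$-run, replace each move of level greater than $k$ by $(0,\mathbf 0)$. The poset is unchanged, and the only effect is that some bans of level $\ge k$ are omitted. So the result is a $U_k$-run, and by (b) the same conditions force $\varphi^+$.

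We prove (a) and (b) by induction on $k$. They are clear for $k=0$. Let $k>0$ and $\varphi=\exists y\,\neg\psi$. By Lemma 4(a), $\Diamond_U\psi^+$ is $U$-absolute, which gives (a). By (c) for $\psi$, the property $\varphi^+$ is equivalent to $\exists y\,\neg\Diamond_{U_{k-1}}\psi^+$. Neither $U_{k-1}$ nor $\psi^+$ depends on bans of level $\ge k$, which gives (b). ∎

### The construction

Repeat the construction of Section 4, starting from the state $(L,\emptyset)$, with these changes.

1. Every $R_\alpha$ has $U$ as an additional conjunct, and there is a Play task for every move.
2. Column $e$ consists of the moves $(n,\langle e,x,b\rangle)$. The tasks Sep and Red restrict and play these moves in place of the reals $\langle e,x,b\rangle$. Moves of level $n$ are never banned, so $U$ does not interfere.
3. In Sep and Red the formulas $\varphi_b$ are $\Sigma^1_{n+3}$, and the instructions use $\varphi_b^+$ in place of $\varphi_b$.
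4. There is a new task **Force$(\psi,x)$** for every $k<n$, every $\Sigma^1_{k+3}$ formula $\psi$ and every tuple $x$ of reals. If $\Diamond_{U_k}\psi^+(x)$ holds, use Lemma 4(b) to force $\psi^+(x)$ by a $U_k$-run.

The run in item 4 is an $R_\alpha$-run, because the imposed rules restrict only moves of level $n$. So the two conditions of Section 4 are maintained, and each $R_\alpha$ is stable over $V_\alpha$.

**(A′)** *For $k\le n$ and $\varphi$ in $\Sigma^1_{k+3}$, we have $W\models\varphi(x)$ if and only if $V_\beta\models\varphi^+(x)$ for all sufficiently large $\beta$.*

*Proof.* The case $k=0$ is (A). Let $\varphi=\exists y\,\neg\psi$, and assume the assertion for $\psi$. We claim that for $x,y\in V_\beta$,
$$W\models\psi(x,y)\iff V_\beta\models\Diamond_U\psi^+(x,y).$$
By Lemma 4(a), the right side does not depend on $\beta$. If the left side holds, then $\psi^+(x,y)$ holds at all late stages, so the right side holds. If the right side holds, then by Lemma 5(c) a later Force task makes $\psi^+(x,y)$ true. It persists, so the left side holds.

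Every real $y$ of $W$ lies in some $V_\beta$, so the claim gives the assertion for $\varphi$. ∎

**(B′)** *For $k\le n$, the set $Z_k=\{z:(k,z)\text{ is played}\}$ is lightface $\Sigma^1_{k+3}$ in $W$.*

*Proof.* Since $\mathbf 0\in Z_0$, Lemma 2 shows as before that $Z_0$ is the set of marked reals.

A move of level $k<n$ is played if and only if it is never banned. Indeed, a played move is not banned at that time, nor later by (†). A move that is never banned is played by a Play task, since no imposed rule restricts it.

Finally, some move of the form $(k,z\oplus y)$ gets banned if and only if $(k+1,z)$ is played. Hence
$$z\in Z_{k+1}\iff\exists y\ (z\oplus y\notin Z_k),$$
and the assertion follows by induction. ∎

The verification in Section 4 now applies with $Z=Z_n$. Read $\varphi_b^+$ for $\varphi_b$ wherever it is evaluated in a state, and use Lemma 5(a), (A′) and (B′) in place of Shoenfield's theorem, (A) and (B). The separating sets are $\Delta^1_{n+3}(e)$. The pair $(B_0,B_1)$ is lightface $\Pi^1_{n+3}$ and has no $\mathbf\Pi^1_{n+3}$ reduction. This completes the proof of the theorem. ∎

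**Remark.** If one wants an extension of $M_n$ itself, Sections 2–4 suffice, given two known facts about extensions of $M_n$ by ccc forcings of size at most $\aleph_1$ (see [11] and [7, Lemma 3.2 and §4.1]).

- $\Sigma^1_{n+2}$ formulas are absolute between any two nested such extensions.
- One $\Pi^1_{n+1}$ formula defines, in all of them, the codes of a fixed cofinal family of initial segments of $M_n|\omega_1^{M_n}$.

Use $M_n|\gamma$ and the canonical wellorder of $M_n$ in Lemma 1. By the second fact $X$ is $\Sigma^1_{n+2}$, so "marked" is $\Sigma^1_{n+3}$. The first fact replaces Shoenfield's theorem, and nothing else changes.
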